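\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\def\dd{\hbox{-}}
\DeclareMathOperator{\Min}{Min}
\newcommand{\step}[2]{\par\medskip\noindent(#1)\quad\emph{#2}\par\smallskip\noindent\emph{Proof of} (#1):\ }

\title{Even set separators in perfect graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abrishami, Chudnovsky, Dibek and Vu\v{s}kovi\'c proved that perfect graphs of bounded degree with no induced prism and no hole of length four have balanced separators made of boundedly many even sets. They deduced a combinatorial polynomial-time algorithm for the maximum weight independent set problem in these graphs. We give a short proof of both results, and of their extensions to paw-friendly graphs. The separator is obtained by repeatedly deleting minimal elements of one partial order on the vertices. The proof needs neither central bags nor a decomposition theorem for wheels. For maximum degree $\delta$, it lowers the number of even sets from more than $\delta^{\delta+3}$ to $\delta^2+\delta$.
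\end{abstract}

\section{Introduction}\label{sec:intro}

Throughout, graphs are finite and have no loops or parallel edges. A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$. A \emph{hole} is an induced cycle with at least four vertices, and $C_4$ is the hole of length four. A \emph{prism} is formed by two disjoint triangles and three disjoint paths that match the vertices of one triangle to those of the other, with no further edges. A graph is \emph{perfect} if the chromatic number equals the clique number in each of its induced subgraphs. We use perfection only through the absence of holes of odd length.

The problem \textsc{Maximum Weight Independent Set} (MWIS) asks for a heaviest set of pairwise non-adjacent vertices in a graph with non-negative vertex weights. Gr\"otschel, Lov\'asz and Schrijver \cite{GLS} solved it for perfect graphs in polynomial time with the ellipsoid method, and combinatorial algorithms have been sought ever since. Abrishami, Chudnovsky, Dibek and Vu\v{s}kovi\'c \cite{ACDV} found one for ($C_4$, prism)-free perfect graphs of bounded degree, based on a structure theorem and on submodular function minimization. More recently, Ahmadi, Kothari and Tang \cite{AKT} gave a polynomial-time algorithm for the unweighted problem in all perfect graphs. It runs a multiplicative weights method for a semidefinite program by counting walks, and is of a different nature. The purpose of this paper is to give a simpler proof of the theorems of \cite{ACDV}. We first recall the notions introduced there.

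A set $S$ of vertices is \emph{even} in $G$ if every induced path of $G$ between two vertices of $S$ has even length. Such a set is independent, and its intersection with an induced subgraph is even in that subgraph. A \emph{weight function} is a map $w:V(G)\to[0,1]$ of total weight $1$. It is \emph{uniform} if its non-zero values are equal. A \emph{$(w,k,c,d)$-even set separator} is a sequence $(X_1,\dots,X_k)$ of disjoint, possibly empty, vertex sets such that
\begin{itemize}
\item each $X_i$ is even in $G\setminus(X_1\cup\dots\cup X_{i-1})$, and
\item each component $D$ of $G\setminus(X_1\cup\dots\cup X_k)$ has $w(D)\le c$ and $|N(D)|\le d$.
\end{itemize}
A graph on $n$ vertices is \emph{$(k,c,d,m)$-tame} if such a separator can be found in time $\mathcal O(n^m)$ for each uniform $w$. Tameness is useful for the following reason.

\begin{theorem}\label{thm:algorithm}
Let $k,d,m$ be positive integers, let $c\in[\frac12,1)$, and let $z$ be the least integer with $c^{z-1}\le 2^{-d-1}$. In a class of $(k,c,d,m)$-tame graphs that is closed under taking induced subgraphs, MWIS can be solved by a combinatorial algorithm in time $\mathcal O(n^y)$, where $y=\max(m,z,5k+1)$.
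\end{theorem}

A \emph{paw} $(a;b_1,b_2;c)$ is an induced subgraph on these four vertices with edges $ab_1$, $ab_2$, $b_1b_2$ and $ac$. We call it \emph{unbroken} in $G$ if there are components $D$, $D_1$, $D_2$ of $G\setminus N[a]$, $G\setminus N[b_1]$, $G\setminus N[b_2]$, respectively, such that
\[
\{b_1,b_2,c\}\subseteq N[D],\qquad \{b_2,c\}\subseteq N[D_1],\qquad \{b_1,c\}\subseteq N[D_2].
\]
A graph is \emph{paw-friendly} if it is perfect and none of its induced subgraphs has an unbroken paw. The structural work consists of the next two theorems.

\begin{theorem}\label{thm:paws}
Perfect graphs with no induced $C_4$ and no induced prism are paw-friendly.
\end{theorem}

\begin{theorem}\label{thm:separator}
Fix $\delta\ge1$. Let $G$ be a paw-friendly graph on $n$ vertices with maximum degree at most $\delta$, and let $w$ be a weight function. Then $G$ has a $(w,\delta^2+\delta,\frac12,\delta^2+1)$-even set separator, and one can be found in time $\mathcal O(n^2)$. In particular, $G$ is $(\delta^2+\delta,\frac12,\delta^2+1,2)$-tame.
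\end{theorem}

In \cite{ACDV} these graphs are shown to be $(K,c,K,3)$-tame for every $c\in[\frac12,1)$, with $K=1+\delta+\dots+\delta^{\delta+3}$. This follows from Theorem~\ref{thm:separator}, since tameness is preserved when a parameter is increased. Applying Theorem~\ref{thm:algorithm} with the parameters of Theorem~\ref{thm:separator}, for which $z=\delta^2+3$, we obtain the main theorem of \cite{ACDV} with a smaller exponent.

\begin{theorem}\label{thm:main}
For every $\delta\ge 1$, there is a combinatorial algorithm that solves MWIS in time $\mathcal O(n^{5\delta^2+5\delta+1})$ in paw-friendly graphs with maximum degree at most $\delta$. In particular, it does so in ($C_4$, prism)-free perfect graphs with maximum degree at most $\delta$.
\end{theorem}

Let us say what is taken from \cite{ACDV} and what is different. (Statement numbers refer to the arXiv version.) The algorithm of Theorem~\ref{thm:algorithm} is theirs, and we only shorten its analysis. They also introduced the partial order that we use, and the ideas of applying Olariu's theorem to its minimal elements and of rerouting paths through them.

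The first difference is in the construction of the separator. In \cite{ACDV}, weights are transferred through a sequence of central bags, and evenness is proved in three separate arguments involving three nested subgraphs. We keep the order fixed and prove one statement for all induced subgraphs at once: their minimal elements split into $\delta+1$ even sets (Lemma~\ref{lem:layer}). A closure property (Lemma~\ref{lem:closed}) then shows that $\delta$ rounds of deletion suffice. The second difference is in Theorem~\ref{thm:paws}. The original proof relies on a theorem of Conforti, Cornu\'ejols and Vu\v{s}kovi\'c \cite{CCV} about wheels, supplemented by case analyses of line wheels and twin wheels. We prove it from scratch, using a lemma about two common neighbors of an edge of a hole (Lemma~\ref{lem:twins}). The only results that we quote without proof are an algorithm for submodular function minimization and Olariu's description of paw-free graphs.

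Section~\ref{sec:submodular} contains the proof of Theorem~\ref{thm:algorithm}. In Section~\ref{sec:order} we set up the order, and in Section~\ref{sec:paws} we prove Theorem~\ref{thm:paws}. Section~\ref{sec:even} produces the even sets, and Section~\ref{sec:separator} assembles them into the separator of Theorem~\ref{thm:separator}.

\paragraph{Definitions and notation.}
We identify an induced subgraph with its vertex set. For $X\subseteq V(G)$, the set $N(X)$ consists of the vertices outside $X$ that have a neighbor in $X$, and $N[X]=X\cup N(X)$. Disjoint sets are \emph{anticomplete} if no edge joins them. All \emph{paths} are induced. A path or hole is \emph{even} or \emph{odd} according to its number of edges. We write $P^*$ for the path $P$ without its ends. An operation on weights takes unit time, and constants in $\mathcal O(\cdot)$ may depend on $\delta,k,c,d,m$.

\section{From even set separators to an algorithm}\label{sec:submodular}

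In this section we prove Theorem~\ref{thm:algorithm}, following \cite{ACDV}. We write $\mu$ for the weights of the MWIS instance, and $\alpha(H)$ for the largest weight of an independent set in $H$. A function $f:2^S\to\mathbb R$ is \emph{submodular} if $f(A\cup B)+f(A\cap B)\le f(A)+f(B)$ whenever $A,B\subseteq S$.

\begin{lemma}[Orlin \cite{Orlin}]\label{lem:orlin}
A submodular function on the subsets of an $n$-element set can be minimized by a combinatorial algorithm that uses $\mathcal O(n^5)$ evaluations of the function and $\mathcal O(n^6)$ other operations.
\end{lemma}

The next statement is Lemma~2.2 of \cite{ACDV}, where its exchange argument is traced to \cite{CTTV}.

\begin{lemma}\label{lem:submodular}
Let $S$ be even in $G$. For $A\subseteq S$, let $f(A)$ be the largest weight of an independent set $I$ with $I\cap S=A$. Then $-f$ is submodular.
\end{lemma}

\begin{proof}
Let $I$ and $J$ attain $f(A)$ and $f(B)$. A path in the symmetric difference $I\triangle J$ from $A\setminus B$ to $B\setminus A$ would alternate between $I$ and $J$ and be odd, so there is none. Hence the union $Y$ of the components of $I\triangle J$ that meet $B\setminus A$ satisfies $Y\cap S=B\setminus A$. The sets $I\triangle Y$ and $J\triangle Y$ are independent, they meet $S$ in $A\cup B$ and $A\cap B$, and their weights add up to $\mu(I)+\mu(J)$.
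\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
Find a separator $(X_1,\dots,X_k)$ for the weight function $w\equiv 1/n$. Put $G_i=G\setminus(X_1\cup\dots\cup X_i)$, and let $D_1,\dots,D_\ell$ be the components of $G_k$. For every $j$ and each of the at most $2^d$ sets $A\subseteq N(D_j)$, solve MWIS recursively in $D_j\setminus N(A)$ and store the answer.

For $I\subseteq X_1\cup\dots\cup X_i$, let $g_i(I)=\alpha(G_i\setminus N(I))$. We want $g_0(\emptyset)$. A value of $g_k$ is a sum of $\ell$ stored answers, so it takes time $\mathcal O(n)$ to compute. For $1\le i\le k$ we have
\[
g_{i-1}(I)=\max_{A\subseteq X_i\setminus N(I)}\bigl(\mu(A)+g_i(I\cup A)\bigr).
\]
The expression being maximized is the function $f$ of Lemma~\ref{lem:submodular} for the even set $X_i\setminus N(I)$ of $G_{i-1}\setminus N(I)$. By Lemma~\ref{lem:orlin} and downward induction on $i$, a value of $g_i$ can be computed in time $\mathcal O(n^{5(k-i)+1})$. The maximizers also give an independent set that attains the value.

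Thus, for some constant $M$, the time spent outside the recursive calls is at most $Mn^y$. Since $|D_j|\le cn$ and $y\ge z$,
\[
2^d\sum_j|D_j|^y\le 2^d(cn)^{y-1}n\le \tfrac12 n^y .
\]
By induction on $n$, the total time is at most $2Mn^y$.
\end{proof}

\section{An order on the vertices}\label{sec:order}

The results of this section hold in any graph that satisfies the following.

\medskip
\noindent\textbf{Common assumptions for Section~\ref{sec:order}:} \emph{$G$ is a graph with a weight function $w$, and for every vertex $v$, some component of $G\setminus N[v]$ has weight greater than $\frac12$.}
\medskip

This component is unique. We denote it by $B_v$ and put $C_v=N(B_v)$, so that $C_v\subseteq N(v)$. Write $u\preceq v$ if $B_u\subseteq B_v$. This relation is reflexive and transitive, and up to the treatment of ties it is the order $\le_A$ of \cite{ACDV}.

\begin{lemma}\label{lem:order}
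$u\preceq v$ if and only if $v\notin N[B_u]$.
\end{lemma}

\begin{proof}
The condition $v\notin N[B_u]$ says that $B_u$ is disjoint from $N[v]$. This is clearly necessary for $B_u\subseteq B_v$. If it holds, then $B_u$ lies in a component of $G\setminus N[v]$, and that component has weight greater than $\frac12$.
\end{proof}

An \emph{antichain} is a set with no two distinct vertices $u,v$ such that $u\preceq v$. Fix a list of the vertices in non-decreasing order of $|B_v|$. For an induced subgraph $H$, let $\Min(H)$ be the set of all $x\in H$ such that no $u\in H$ listed before $x$ has $u\preceq x$. The sets $B_v$ and the list are always those of $G$, whatever $H$ is.

\begin{lemma}\label{lem:min}
Let $H$ be an induced subgraph of $G$.
\begin{enumerate}[(i)]
\item For every $v\in H$ there is $x\in\Min(H)$ with $x\preceq v$.
\item If $x\in\Min(H)$, $u\in H$ and $u\preceq x$, then $x\preceq u$.
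\item $\Min(H)$ is an antichain.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take the first $x\in H$ in the list with $x\preceq v$. In (ii), $u$ is not listed before $x$, so $|B_u|\ge|B_x|$ and $B_u=B_x$. By (ii), two comparable vertices of $\Min(H)$ would be comparable in both directions, and then the later one would not be in $\Min(H)$. This gives (iii).
\end{proof}

The next lemma is a variant of an argument in Lemma~7.3 of \cite{ACDV}.

\begin{lemma}\label{lem:path}
Every path $P$ in $H$ between distinct vertices $u,v\in\Min(H)$ is an antichain.
\end{lemma}

\begin{proof}
Suppose that $p\preceq p'$ for distinct $p,p'\in P$. Walk along $P$ from $p'$ away from $p$. We start outside $N[B_p]$ by Lemma~\ref{lem:order}. The later vertices are non-adjacent to $p$ and so avoid $C_p$. Hence we never enter $N[B_p]$, and the end of $P$ that we reach, say $v$, satisfies $p\preceq v$. By Lemma~\ref{lem:min}(ii), $v\preceq p$. The same argument for the pair $v,p$ gives $v\preceq u$, contrary to Lemma~\ref{lem:min}(iii).
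\end{proof}

\begin{lemma}\label{lem:closed}
If $x\in\Min(G)$, $v\in C_x$ and $u\preceq v$, then $u\in C_x$.
\end{lemma}

\begin{proof}
Since $v\in N[B_x]\setminus N[B_u]$, we have $x\not\preceq u$, and so $u\not\preceq x$ by Lemma~\ref{lem:min}(ii). That is, $u\in N[B_x]$ and $x\in N[B_u]$. As $x$ is adjacent to $v\notin N[B_u]$, we have $x\notin B_u$. So $x\in C_u$, and $x$ is adjacent to $u$. Therefore $u\in N[B_x]\setminus B_x=C_x$.
\end{proof}

\section{Paws in ($C_4$, prism)-free perfect graphs}\label{sec:paws}

In this section we prove Theorem~\ref{thm:paws}.

\medskip
\noindent\textbf{Common assumptions for Section~\ref{sec:paws}:} \emph{$G$ has no induced prism, and every hole of $G$ is even and has length at least six.}
\medskip

Let $H$ be a hole and let $v\notin H$. A \emph{$v$-edge} is an edge of $H$ with both ends adjacent to $v$. We say that $v$ is
\begin{itemize}
\item a \emph{hat} if it has exactly two neighbors in $H$ and they are adjacent;
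\item a \emph{twin} of $u\in H$ if its neighbors in $H$ are exactly $u$ and the two neighbors of $u$ in $H$;
\item \emph{major} if no three-vertex subpath of $H$ contains all its neighbors in $H$.
\end{itemize}
If there is a $v$-edge, then exactly one of these holds. When $v$ has at least three neighbors in $H$, they cut $H$ into subpaths called \emph{sectors}. The first two lemmas below are standard; compare \cite{SPGT,MT}.

\begin{lemma}\label{lem:parity}
If $v$ is not a hat for $H$, then the number of $v$-edges of $H$ is even.
\end{lemma}

\begin{proof}
We may assume that $v$ has at least three neighbors in $H$. A sector that is not a $v$-edge forms a hole with $v$, so it is even. Since $H$ is even, the lemma follows.
\end{proof}

Thus, if $v$ is major, we can color $H$ red and blue so that the $v$-edges are exactly the edges whose ends have different colors. This is the bicoloring of \cite{CCV}. Observe that two neighbors of $v$ with the same color are non-adjacent.

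Let $yz$ be an edge of a hole $H$. A vertex $v$ is \emph{tied to $(H,yz)$} if $v$ is adjacent to $y$ and $z$, and some walk from $v$ to $H\setminus\{y,z\}$ has no internal vertex in $N[\{y,z\}]$.

\begin{lemma}\label{lem:hat}
A vertex tied to $(H,yz)$ is not a hat for $H$.
\end{lemma}

\begin{proof}
Suppose that $v$ is such a hat. Take a shortest walk as in the definition and delete its last vertex. What remains is a path $R$ from $v$ to a vertex $x\ne v$, disjoint from $H$. Only $v$ in $R$ has a neighbor in $\{y,z\}$, and only $x$ has a neighbor in the path $H\setminus\{y,z\}$. Let $p$ and $p'$ be the first and last neighbors of $x$ on that path. If $p$ and $p'$ are adjacent, then $H\cup R$ is a prism. Otherwise $H\cup R$ contains three paths from a common vertex ($p$ if $p=p'$, and $x$ if not) to $v$, $y$ and $z$, any two of which form a hole with an edge of the triangle $vyz$. Two of these paths have the same parity, and they give an odd hole.
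\end{proof}

\begin{lemma}\label{lem:attach}
Let $v$ be major for $H$, and let $F$ be a connected set disjoint from $H\cup N[v]$. Suppose that $N(F)$ contains a blue vertex $s$ non-adjacent to $v$, and a red vertex. Then at least two $v$-edges of $H$ have both ends in $N(F)$.
\end{lemma}

\begin{proof}
The vertices of $N(F)\cap H$ cut $H$ into subpaths, at least two of which have ends of different colors. Let $Q$ be one with such ends. It suffices to show that $Q$ is a single edge, so suppose it is not.

The vertex $s$ has no red neighbor in $H$, so $N(F)\cap H$ is not just an edge. Hence the ends of $Q$ are non-adjacent, and $Q$ forms a hole $H'$ with a path through $F$. The $v$-edges of $H'$ are those of $Q$, and their number is odd. By Lemma~\ref{lem:parity}, $v$ is a hat for $H'$, and its neighbors in $H'$ form an edge $yz$ of $Q$.

Let $R$ be the path $H\setminus\{y,z\}$. Then $v$ has a neighbor in $R^*$. Otherwise, being major, $v$ would be adjacent to both ends of $R$, and $H$ would have exactly three $v$-edges. Since $R$ also contains a vertex of $Q$, a walk from $v$ along $R$ shows that $v$ is tied to $(H',yz)$. This contradicts Lemma~\ref{lem:hat}.
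\end{proof}

\begin{lemma}\label{lem:twins}
If two non-adjacent vertices $v,v'$ are tied to $(H,yz)$, then one of them is a twin of $y$ and the other is a twin of $z$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:hat}, both have a neighbor in $H\setminus\{y,z\}$. They have no common neighbor there, since it would form a $C_4$ with $v$, $v'$ and one of $y,z$.

Suppose that $v$ is major. Then $y$ and $z$ have different colors, and $v'$ has a neighbor in $H$ that is non-adjacent to $v$. Lemma~\ref{lem:attach} with $F=\{v'\}$ gives two edges of $H$ whose ends are adjacent to both $v$ and $v'$, a contradiction. So $v$ is not major, and by symmetry neither is $v'$. Hence each is a twin of $y$ or of $z$, and they are not twins of the same vertex.
\end{proof}

The assumptions of this section hold in every induced subgraph of a ($C_4$, prism)-free perfect graph. So the next statement implies Theorem~\ref{thm:paws}.

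\begin{theorem}\label{thm:unbroken}
$G$ has no unbroken paw.
\end{theorem}

\begin{proof}
Suppose that $(a;b_1,b_2;c)$ is unbroken, and let $D,D_1,D_2$ be as in the definition. Using $D_2$ and $D_1$, we find for $i=1,2$ a path $Q_i$ from $b_i$ to $c$ such that $Q_i\setminus\{b_i\}$ is disjoint from $N[b_{3-i}]$.

\step{\ref{thm:unbroken}.1}{Some path in $D\cup\{c\}$ starts at $c$ and contains neighbors of both $b_1$ and $b_2$.}
Let $W$ be a shortest path in $D$ from a neighbor of $b_1$ to a neighbor of $b_2$. Let $R$ be a shortest path in $D\cup\{c\}$ from $c$ to a vertex $x$ that has a neighbor in $W$. If $W$ is a single vertex, take $R\cup W$. Otherwise $a$ is a hat for the hole $W\cup\{b_1,b_2\}$, so by Lemma~\ref{lem:hat}, $R$ contains a neighbor of $b_1$ or $b_2$, say of $b_1$. Extend $R$ along $W$, from the last neighbor of $x$ to the end adjacent to $b_2$. This proves (\ref{thm:unbroken}.1).
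\medskip

Choose such a path minimal, and let $d$ be its last vertex. Adding $a$ gives a path $P=a\dd c\dd\cdots\dd d$. By symmetry we may assume that $b_2$ has no neighbor in $P^*$, so $H_2=P\cup\{b_2\}$ is a hole. Now $b_1$ is adjacent to $a$, to $b_2$ and to a third vertex of $H_2$, but not to $c$. So $b_1$ is either a twin of $b_2$ or major. We exclude both cases.

\step{\ref{thm:unbroken}.2}{$b_1$ is not a twin of $b_2$ in $H_2$.}
Suppose it is. Then $H_1=P\cup\{b_1\}$ is also a hole, and $b_1,b_2$ play symmetric roles. Let $q_i$ be the neighbor of $b_i$ in $Q_i$. The set $(Q_1\cup Q_2)\setminus\{b_1,b_2\}$ is connected, the only neighbor of $b_i$ in it is $q_i$, and $q_1\ne q_2$. So it contains a path $M$ from $q_1$ to $q_2$, and $H_0=M\cup\{b_1,b_2\}$ is a hole. In particular, $q_1$ and $q_2$ are non-adjacent.

Both $a$ and $d$ are tied to $(H_0,b_1b_2)$: follow $P$ to $c$, and then $Q_1$ to $q_1$. By Lemma~\ref{lem:twins} and symmetry, we may assume that in $H_0$ the vertex $a$ is a twin of $b_1$ and $d$ is a twin of $b_2$. Thus $q_1$ is the only neighbor of $a$ in $M$, and $q_2$ is the only neighbor of $d$ in $M$.

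Next, $q_1$ is tied to $(H_1,ab_1)$: follow $M$ to $q_2$, and then step to $d$. So is $b_2$, which is a twin of $b_1$ in $H_1$ and is non-adjacent to $q_1$. By Lemma~\ref{lem:twins}, $q_1$ is a twin of $a$ in $H_1$. The same argument for $(H_2,db_2)$ shows that $q_2$ is a twin of $d$ in $H_2$. Therefore $b_1\dd q_1\dd P^*\dd q_2\dd b_2\dd b_1$ is a hole. It has one more vertex than $H_1$, so it is odd, a contradiction. This proves (\ref{thm:unbroken}.2).

\step{\ref{thm:unbroken}.3}{$b_1$ is not major for $H_2$.}
Suppose it is. Write $v=b_1$ and $H=H_2$, and color $H$ as above. Choose a shortest path $s\dd f_1\dd\cdots\dd f_k\dd r$ in $G$ such that $s,r\in H$ have different colors and no vertex other than $r$ lies in $N[v]$. One exists, since $Q_2$ is such a path from $c$ to $b_2$. Say $s$ is blue. As $s$ has no red neighbor, $k\ge1$. By minimality, $F=\{f_1,\dots,f_k\}$ is disjoint from $H$, and only $f_k$ in $F$ has a red neighbor.

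By Lemma~\ref{lem:attach}, there are distinct $v$-edges $y_1z_1$ and $y_2z_2$ with all ends in $N(F)$, where $y_i$ is blue and $z_i$ is red. If $z_1\neq z_2$, then $v\dd z_1\dd f_k\dd z_2\dd v$ is a $C_4$. So $z_1=z_2=z$, say, and $y_1,y_2$ are the two neighbors of $z$ in $H$.

Let $S$ be the sector with $s\in S^*$. All its vertices are blue. Since $v$ is not a twin of $z$, some end $t$ of $S$ differs from $y_1$ and $y_2$. In the connected set $F\cup S^*\cup\{t\}$, the only neighbor of $v$ is $t$ and the only neighbor of $z$ is $f_k$. Hence a path from $t$ to $f_k$ in this set forms a hole $H'$ with the edge $vz$. Both $y_1$ and $y_2$ are tied to $(H',vz)$: step into $F$ and follow it to $f_k$. By Lemma~\ref{lem:twins}, one of them is a twin of $v$ in $H'$, and so is adjacent to $t$. But $y_1$, $y_2$ and $t$ are blue neighbors of $v$, a contradiction. This proves (\ref{thm:unbroken}.3), and the theorem.
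\end{proof}

\section{Even sets of minimal vertices}\label{sec:even}

We now return to the order $\preceq$ and the notation of Section~\ref{sec:order}.

\medskip
\noindent\textbf{Common assumptions for Section~\ref{sec:even}:} \emph{$G$ and $w$ are as in Section~\ref{sec:order}, and $G$ is paw-friendly with maximum degree at most $\delta$, where $\delta\geq 1$.}
\medskip

We need two observations. The first is essentially Lemma~7.1 of \cite{ACDV}.

\begin{lemma}\label{lem:evenpath}
A path $P$ with non-adjacent ends in $C_x$ and no other vertex in $C_x$ is even.
\end{lemma}

\begin{proof}
Either $P^*\subseteq B_x$, or $P^*$ is disjoint from $N[B_x]$. In the first case $P$ forms a hole with $x$, so it is even. In the second case $P$ forms a hole with a path through $B_x$ that has the same ends, and that path is even by the first case.
\end{proof}

\begin{lemma}\label{lem:nopaw}
There is no paw $(a;b_1,b_2;c)$ such that $\{b_1,b_2,c\}$ is an antichain contained in $N[B_a]$. In particular, every antichain is paw-free.
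\end{lemma}

\begin{proof}
By Lemma~\ref{lem:order}, the components $B_a$, $B_{b_1}$ and $B_{b_2}$ would show that the paw is unbroken.
\end{proof}

The following lemma is the heart of the construction.

\begin{lemma}\label{lem:reroute}
Let $H$ be an induced subgraph of $G$, let $X=\Min(H)$, and let $u,v\in X$ be distinct. If $H$ has an odd path from $u$ to $v$, then so does $X$.
\end{lemma}

\begin{proof}
Choose an odd path $P$ in $H$ from $u$ to $v$ with $|P\setminus X|$ minimum, and suppose that $p\in P\setminus X$. By Lemma~\ref{lem:min}(i), there is $x\in X$ with $x\preceq p$. Since $P$ is an antichain by Lemma~\ref{lem:path}, we have $x\notin P$. Since $X$ is an antichain, $u,v\in N[B_x]$, whereas $p\notin N[B_x]$. So $P$ meets $C_x$ on both sides of $p$. Let $c_1,\dots,c_t$ be the vertices of $P\cap C_x$ in order. The vertices of $P$ before $c_1$ and after $c_t$ lie in $B_x$, so they are non-adjacent to $x$.

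Suppose that some $c_i$ is adjacent to $c_{i+1}$. These two vertices are on the same side of $p$. Let $c\in\{c_1,c_t\}$ be on the other side. Then $(x;c_i,c_{i+1};c)$ is a paw, and $\{c_i,c_{i+1},c\}$ is an antichain contained in $N[B_x]$, contrary to Lemma~\ref{lem:nopaw}.

So by Lemma~\ref{lem:evenpath}, the subpath of $P$ from $c_i$ to $c_{i+1}$ is even for every $i$. Hence the subpath from $c_1$ to $c_t$ is even. Replacing it by $c_1\dd x\dd c_t$ gives an odd path in $H$ from $u$ to $v$ with fewer vertices outside $X$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:layer}
For every induced subgraph $H$ of $G$, the set $\Min(H)$ can be partitioned into $\delta+1$ sets, possibly empty, each of which is even in $H$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:nopaw}, $X=\Min(H)$ is paw-free. Olariu \cite{Olariu} proved that every connected paw-free graph is triangle-free or complete multipartite. As $G$ has no odd hole, each component of $X$ is therefore bipartite, or complete multipartite with at most $\delta+1$ parts. In both cases, every path in the component between two vertices of the same part is even. Number the parts of each component, and let the $j$th set be the union of the $j$th parts. These sets are even in $X$, and so in $H$ by Lemma~\ref{lem:reroute}.
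\end{proof}

\section{Constructing the separator}\label{sec:separator}

\begin{proof}[Proof of Theorem~\ref{thm:separator}]
Suppose first that, for some vertex $v$, all components of $G\setminus N[v]$ have weight at most $\frac12$. Then the at most $\delta+1$ singletons of $N[v]$, followed by empty sets, form the required separator. So we may make the assumptions of Section~\ref{sec:even}. Put
\[
M=\Min(G),\qquad Z=M\cup\bigcup_{x\in M}C_x .
\]
Let $G_0=G$, and for $i=1,\dots,\delta$ let
\[
Y_i=Z\cap\Min(G_{i-1}),\qquad G_i=G_{i-1}\setminus Y_i .
\]

\step{\ref{thm:separator}.1}{$Z=Y_1\cup\dots\cup Y_\delta$.}
We have $Y_1=M$. Let $x\in M$, and suppose that $G_{i-1}$ contains a vertex $v\in C_x$. Choose $u\in\Min(G_{i-1})$ with $u\preceq v$. By Lemma~\ref{lem:closed}, $u\in C_x$, and so $u\in Y_i$. Thus every round deletes a vertex of $C_x$ until none is left. Since $|C_x|\le\delta$, this proves (\ref{thm:separator}.1).

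\step{\ref{thm:separator}.2}{Every component $D$ of $G\setminus Z$ has $w(D)<\frac12$ and $|N(D)|\le\delta^2+1$.}
Let $v\in D$, and choose $x\in M$ with $x\preceq v$. The connected set $D$ contains $v\notin N[B_x]$ and avoids $C_x$, so it is disjoint from $N[B_x]$. Hence $w(D)<\frac12$.

Let $s\in N(D)$. Then $s\in Z\setminus B_x$. If $s\in C_x$, then $s$ is adjacent to $x$. Otherwise $x\preceq s$ by Lemma~\ref{lem:order}. In that case either $s\in M$, and then $s=x$ because $M$ is an antichain, or $s\in C_y$ for some $y\in M$, and then $x\in C_y$ by Lemma~\ref{lem:closed}, so that $y$ is adjacent to both $x$ and $s$. Thus $s$ is always within distance two of $x$, and there are at most $1+\delta+\delta(\delta-1)$ such vertices. This proves (\ref{thm:separator}.2).
\medskip

By Lemma~\ref{lem:layer}, each $Y_i$ can be partitioned into $\delta+1$ sets that are even in $G_{i-1}$. List the sets for $Y_1$, then those for $Y_2$, and so on. By (\ref{thm:separator}.1) and (\ref{thm:separator}.2), the result is a $(w,\delta^2+\delta,\frac12,\delta^2+1)$-even set separator.

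It remains to bound the running time. One graph search for each vertex $v$ finds the components of $G\setminus N[v]$, and hence $B_v$ and $C_v$ if they exist. By Lemma~\ref{lem:order}, this gives the relation $\preceq$, in total time $\mathcal O(n^2)$. Each of the $\delta$ rounds computes $\Min(G_{i-1})$ and the parts of its bipartite or complete multipartite components, which also takes time $\mathcal O(n^2)$.
\end{proof}

\end{document}
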